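\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering,text={15.5cm,23cm}]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\FP}{\mathrm{FP}}

\begin{document}

\title{Finiteness properties of cluster modular groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

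\begin{abstract}
We show that the cluster modular group of a quiver need not be finitely
generated. More generally, the kernel of any homomorphism from a right-angled
Artin group to a free abelian group is commensurable with the cluster modular
group of a connected quiver without frozen vertices. All Bestvina--Brady groups
thus occur up to commensurability.

The main step is a rigidity theorem that determines the modular group of a class
of quivers up to finite index. Examples include modular groups of type
$\mathrm F_{n-1}$ but not $\FP_n$, for every $n$, and of type $\FP_\infty$
without a finite presentation.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
The cluster modular group $\Gamma(Q)$ of a quiver $Q$ was introduced by Fock and
Goncharov \cite{FG} as a generalization of the mapping class group. Its elements
are the sequences of mutations and relabellings that return $Q$ to itself, modulo
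those acting trivially. It is also the group of direct cluster automorphisms of
Assem, Schiffler and Shramchenko \cite{ASS}. If the mutation class of $Q$ is
finite, then $\Gamma(Q)$ is a quotient of the fundamental group of a finite
graph, and so is finitely generated. Many of these groups have been computed
\cite{ASS,Fraser,Ishibashi}. For infinite mutation classes one knows large
groups of symmetries coming from braid groups and Weyl groups
\cite{Fraser,BGM,IIO}, but it is hard to exclude further elements. The long
mutation cycles of Fomin and Neville \cite{FN} illustrate the difficulty. To our
knowledge it has remained open whether $\Gamma(Q)$ is always finitely generated,
or even finitely presented. The analogous question for discrete automorphism
groups of projective varieties was answered negatively by Lesieutre
\cite{Lesieutre}.

In this paper we answer both questions negatively. We let a right-angled Coxeter
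group $H$ act on seeds by products of commuting mutations. A subgroup of finite
index preserves the quiver, except for the arrows between certain vertices that
are never mutated. The numbers of these arrows change by a homomorphism to a free
abelian group. We prove that the kernel of this homomorphism has finite index in
$\Gamma(Q)$.

Some of the ingredients have appeared before. Products of mutations realize
reflections in \cite{BGM,IIO}, and our pairs of blocks are modelled on the quiver
of the sixth $q$-Painlev\'e equation. Soukup used arrows between frozen vertices
as counters \cite{Soukup}. Positive gradings were applied to the Markov quiver in
\cite{BFZ}. The passage from Coxeter groups to Artin groups is due to Davis and
Januszkiewicz \cite{DJ}.

The results are the following.
\begin{enumerate}
\item
For the block quivers of Construction~\ref{con:block}, the stabilizer of the
exchange matrix in $H$ has finite index in the cluster modular group
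(Theorem~\ref{thm:rigidity}). Mutations are allowed at all vertices.
\item
Let $A$ be a right-angled Artin group and $\psi:A\to\ZZ^m$ a homomorphism. Then
$\ker\psi$ is commensurable with $\Gamma(Q)$ for an explicit connected quiver $Q$
(Theorem~\ref{thm:main}).
\item
There is a quiver whose cluster modular group is virtually free of infinite rank,
and in particular is not finitely generated (Corollary~\ref{cor:notfg}).
\item
For each $n\ge1$ there is a cluster modular group of type $\mathrm F_{n-1}$ that
is not of type $\FP_n$. There is also one of type $\FP_\infty$ that is not
finitely presented. No algorithm decides whether $\Gamma(Q)$ is finitely
presented (Corollary~\ref{cor:finiteness}).
\end{enumerate}

Quivers are finite and have no loops, oriented $2$-cycles or frozen vertices. We
identify them with skew-symmetric integer matrices. Two groups are
\emph{commensurable} if they have isomorphic subgroups of finite index. We write
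$[a]_+=\max(a,0)$.

\section{Seeds, gradings and the modular group}
We first fix notation and state the results on cluster algebras that we use. Let
$B=(b_{kl})$ be a skew-symmetric integer matrix indexed by a finite set $\Omega$,
and let $s=((x_k)_{k\in\Omega},B)$ be the initial seed in the field
$\QQ(x_k\,|\,k\in\Omega)$. The mutation $\mu_k$ replaces $x_k$ by $P_k/x_k$, where
\[
P_k=\prod_l x_l^{[b_{lk}]_+}+\prod_l x_l^{[-b_{lk}]_+}.
\]
It negates the $k$-th row and column of $B$ and changes the other entries by
\begin{equation}\label{eq:mutation}
b_{pq}\longmapsto b_{pq}+\tfrac12\big(|b_{pk}|b_{kq}+b_{pk}|b_{kq}|\big).
\end{equation}
By a \emph{seed} we mean a labelled seed $t=((x^t_k),B^t)$ obtained from $s$ by
mutations alone. A \emph{relabelled seed} is the result $\pi t$ of applying a
permutation $\pi$ of $\Omega$ to a seed.

The \emph{upper cluster algebra} $\U$ is the ring of elements that are Laurent
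polynomials over $\ZZ$ in every seed. An element of $\U$ has a \emph{pole of
order $m>0$ at $k$} in the seed $t$ if $-m$ is the least exponent of $x^t_k$ in
its Laurent expansion. If there is no pole we say that the order is $0$. A seed
is \emph{coprime} if its polynomials $P_k$ are pairwise coprime.

\begin{theorem}\label{thm:known}
\begin{enumerate}
\item \textup{\cite{FZ}} Every cluster variable lies in $\U$.
\item \textup{\cite[Cor.\,1.7]{BFZ}} Assume all seeds are coprime. Then an
element that is a Laurent polynomial in a seed $t$ and in all the seeds $\mu_kt$
lies in $\U$.
\item \textup{\cite[\S3]{CKLP}} A cluster variable without poles in a seed $t$
belongs to $t$.
\item \textup{\cite{GSV}} Two seeds with the same set of cluster variables differ
by a relabelling.
\item \textup{\cite{CL}} Let $F\subseteq\Omega$, and let $t$ be a seed containing
$x_f$ for all $f\in F$. Then a sequence of mutations at vertices outside $F$
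takes $s$ to a relabelling of $t$.
\end{enumerate}
\end{theorem}

\begin{definition}
The \emph{cluster modular group} $\Gamma(B)$ is the group of field automorphisms
$\gamma$ such that $\gamma(s):=((\gamma(x_k)),B)$ is a relabelled seed.
\end{definition}

This agrees with the definition in \cite{FG}, because cluster variables and
$y$-variables have the same periodicities \cite{Nakanishi}. The action of
$\Gamma(B)$ on relabelled seeds commutes with mutation and relabelling. The
relabelled seeds fall into finitely many classes under mutation, and $\Gamma(B)$
permutes these classes. Hence
\begin{equation}\label{eq:pure}
\Gamma^\circ(B)=\{\gamma\in\Gamma(B)\,|\,\gamma(s)\text{ is a seed}\}
\end{equation}
is a subgroup of finite index.

Next we recall gradings, see \cite{Grabowski}. For $d\in\ZZ^\Omega$ with $Bd=0$,
give $x_k$ the degree $d_k$. Then $P_k$ is homogeneous of degree
\[
\kappa_k=\sum_l[b_{lk}]_+d_l=\sum_l[-b_{lk}]_+d_l.
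\]
The mutation $\mu_k$ replaces $d_k$ by $\kappa_k-d_k$, and the new vector lies in
the kernel of $\mu_kB$. Thus $d$ defines a $\GG_m$-action on the ambient field
for which all cluster variables are homogeneous. We call this action a
\emph{grading} and write $d(z)$ for the degree of a homogeneous element $z$. For
each seed $t$, taking the vector of degrees $d^t_k=d(x^t_k)$ identifies the
gradings with the integral kernel of $B^t$. A grading is \emph{non-negative} if
$d(z)\ge0$ for all homogeneous $z\in\U\setminus\{0\}$.

\section{Poles and degrees}
The two estimates in this section say that an element with a pole has large
degree. Both rest on the following standard observation. Write $z\in\U$ as
$\sum_n c_nx_k^n$, with $c_n$ Laurent polynomials in the other variables of a
given seed. Since $z$ remains a Laurent polynomial after mutation at $k$,
\begin{equation}\label{eq:divides}
P_k^{m}\ \text{ divides }\ c_{-m}\qquad\text{for all } m>0.
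\end{equation}
Note that $P_k$ is not divisible by any variable. So if a monomial multiple of
$c_{-m}$ is a polynomial in some of the variables, then its quotient by $P_k^m$
is a polynomial in these variables as well.

\begin{lemma}\label{lem:subset}
Let $t$ be a seed, and let $S\subseteq\Omega$ be a subset whose indicator vector
defines a grading $d$ in $t$. Assume $\kappa_k\ge|S|+2$ for all $k\in S$. Then
$d$ is non-negative. Moreover, a homogeneous $z\in\U\setminus\{0\}$ with
$d(z)\le1$ has no pole in $t$ at any vertex $k\in\Omega$ with $\kappa_k\ge2$.
\end{lemma}

\begin{proof}
Let $z\in\U\setminus\{0\}$ be homogeneous, with pole orders $m_k$ in $t$. Then
$z\prod_{l\in S}(x_l^t)^{m_l}$ is a homogeneous polynomial of degree
$d(z)+\sum_{l\in S}m_l$ in the variables indexed by $S$. By \eqref{eq:divides},
\begin{equation}\label{eq:subset}
m_k\kappa_k\le d(z)+\sum_{l\in S}m_l\qquad\text{for all }k\in\Omega.
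\end{equation}
Taking $k\in S$ with $m_k$ maximal gives $d(z)\ge2m_k\ge0$. If $d(z)\le1$, it
follows that $m_l=0$ for all $l\in S$. Then \eqref{eq:subset} gives
$m_k\kappa_k\le1$ for all $k\in\Omega$.
\end{proof}

\begin{definition}
A \emph{pendant triangle} of weight $M$ in a seed is a triple of vertices
$(u,w,w')$ with $b_{uw}=b_{ww'}=b_{w'u}=M$, such that $w$ and $w'$ are joined to
no vertex outside the triple. We call $u$ its \emph{root}.
\end{definition}

The columns of $w$ and $w'$ show that every grading is constant on a pendant
triangle. The next lemma applies to any non-negative grading, whatever its values
on the other vertices.

\begin{lemma}\label{lem:triangle}
Assume all seeds are coprime. Let $(u,w,w')$ be a pendant triangle of weight
$M\ge3$ in a seed $t$, and let $d$ be a non-negative grading with value $\ell$ on
this triangle. Let $z\in\U\setminus\{0\}$ be homogeneous.
\begin{enumerate}
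\item If $z$ has a pole in $t$ at $u$, $w$ or $w'$, then $d(z)\ge(M-3)\ell$.
\item If $z$ has no such pole and depends on $x^t_w$, then $d(z)\ge\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop $t$ from the notation. Let $m,m',m''$ be the pole orders of $z$ at
$u,w,w'$, and write
\[
z=\sum_{a,b}f_{ab}\,x_w^ax_{w'}^b
\]
with $f_{ab}$ Laurent polynomials in the remaining variables.

We claim that $x_u^mf_{ab}\in\U$. This element involves no negative power of
$x_u$, $x_w$ or $x_{w'}$, so it is a Laurent polynomial after mutation at any of
these three vertices. For any other vertex $k$ the polynomial $P_k$ involves
neither $x_w$ nor $x_{w'}$. Hence the $f_{ab}$ are also the coefficients of
$x_w^ax_{w'}^b$ in the expansion of $z$ in $\mu_kt$, and so are Laurent
polynomials there. The claim follows from Theorem~\ref{thm:known},(2).

Let $T$ be the maximum of $a+b$ over the non-zero terms. Since $d$ is
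non-negative, we have $\ell\ge0$, and the claim implies
\begin{equation}\label{eq:triangle}
d(z)\ge(T-m)\ell.
\end{equation}
In case (2) we have $m=0$ and $T\ge1$, and we are done.

For (1), note that $zx_w^{m'}x_{w'}^{m''}$ is a polynomial in $x_w,x_{w'}$ of
total degree $T+m'+m''$. Each of $P_u,P_w,P_{w'}$ has total degree $M$ in these
two variables. With $\mu=\max(m,m',m'')\ge1$ we obtain $T+m'+m''\ge M\mu$ from
\eqref{eq:divides}. Hence $T-m\ge(M-3)\mu$, and \eqref{eq:triangle} gives the
assertion.
\end{proof}

\section{Block quivers and their Coxeter groups}
We now introduce the quivers whose modular groups we can control.

\begin{construction}\label{con:block}
Let $I$ be a non-empty finite set, and let $K=\bigsqcup_{i\in I}K_i$ be a
disjoint union of \emph{blocks} with eight elements each. Let $C$ be a
skew-symmetric matrix indexed by $K$. We require that each submatrix
$C_{K_i\times K_j}$ either vanishes, or has all entries $\pm1$ and all row and
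column sums zero. In the second case write $i\sim j$. We require $i\not\sim i$,
and that every $i$ has a neighbor. For a connected component $J$ of the graph
$(I,\sim)$ put $K_J=\bigcup_{i\in J}K_i$.

Call a function on a union of blocks \emph{balanced} if its sum over each block
is zero. Let $R$ be a finite family of balanced functions $r:K\to\ZZ$, possibly
with repetitions, having the following properties.
\begin{enumerate}
\item[(R1)] $\sum_{r\in R}r=0$.
\item[(R2)] For each component $J$, the restrictions $r|_{K_J}$ span the
$\QQ$-vector space of balanced functions on $K_J$.
\end{enumerate}
Let $F$ consist of three vertices $u_r,w_r,w'_r$ for each $r\in R$, and put
$\Omega=K\sqcup F$. Extend $C$ to a skew-symmetric matrix $\tilde C=(c_{pq})$ on
$\Omega$ by
\[
c_{u_rk}=r(k)\quad(k\in K),\qquad c_{u_rw_r}=c_{w_rw'_r}=c_{w'_ru_r}=1,
\]
with all entries not determined by these rules equal to zero. The \emph{block
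quiver} is $B=M\tilde C$, for a prime $M$ as in Assumption~\ref{ass:M} below.
\end{construction}

\begin{lemma}\label{lem:kernel}
A vector in $\ker\tilde C$ that is supported on some $K_J$ is constant on blocks.
Any two columns of $\tilde C$ are linearly independent over $\QQ$.
\end{lemma}

\begin{proof}
A kernel vector supported on $K_J$ is orthogonal to all $r|_{K_J}$. By (R2) it is
constant on blocks. Now let $d\neq0$ be a kernel vector supported on at most two
vertices. It is constant on each triangle, so it vanishes on $F$ and $Cd=0$. The
matrix $C$ is a direct sum over the components and has no zero column. Hence $d$
is supported on a single $K_J$. Then $d$ is constant on blocks, which contradicts
the size of its support.
\end{proof}

By the lemma, all large primes satisfy the following condition, which we impose
from now on.

\begin{assumption}\label{ass:M}
The prime $M$ is larger than $|\Omega|+2$, and any two columns of $\tilde C$ are
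linearly independent modulo $M$.
\end{assumption}

\begin{lemma}\label{lem:congruence}
For any grading $d$, seeds $t,t'$ and vertex $k$ we have
$d^t_k\equiv\pm d^{t'}_k\pmod M$. Moreover, all seeds are coprime.
\end{lemma}

\begin{proof}
By \eqref{eq:mutation} all matrices $B^t$ are divisible by $M$. So the rule
$d_k\mapsto\kappa_k-d_k$ is a change of sign modulo $M$. This proves the first
statement.

Suppose two columns of some $B^t$ are linearly dependent. Then there is a grading
$d$ such that $d^t$ is primitive and supported on at most two vertices. By the
first statement, $d^s$ modulo $M$ is non-zero and supported on at most two
vertices. Since $\tilde Cd^s=0$, this contradicts Assumption~\ref{ass:M}. Thus
the Newton polytopes of the $P_k$ are pairwise non-parallel segments. As no $P_k$
is divisible by a variable or a prime number, the $P_k$ are pairwise coprime.
\end{proof}

Call $t$ a \emph{block seed} if $B^t=(b_{pq})$ has the following three
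properties. There are signs $\eps_i$ with $b_{kl}=M\eps_i\eps_jc_{kl}$ for
$k\in K_i$, $l\in K_j$. The function $k\mapsto b_{u_rk}$ on $K$ is balanced for
each $r$. All $(u_r,w_r,w'_r)$ are pendant triangles of weight $M$. There is no
condition on the arrows between two roots. The initial seed $s$ is a block seed.

In a block seed the vertices of $K_i$ are pairwise non-adjacent. Let $h_i$ be the
product of the eight commuting mutations at these vertices. It negates the rows
and columns of $K_i$, and for $p,q\notin K_i$ it acts by
\begin{equation}\label{eq:blockmutation}
b_{pq}\longmapsto b_{pq}+\tfrac12\sum_{k\in K_i}
\big(|b_{pk}|b_{kq}+b_{pk}|b_{kq}|\big).
\end{equation}
The first half of the sum vanishes whenever $|b_{pk}|$ is constant on $K_i$, and
the second half vanishes whenever $|b_{kq}|$ is. In particular, nothing changes
for $p,q\in K\setminus K_i$. The row of a root changes by a combination of the
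balanced functions $q\mapsto b_{kq}$. So $h_i$ takes block seeds to block seeds.
Clearly $h_i^2=1$, and $h_i$ commutes with $h_j$ if $i\not\sim j$. We obtain an
action on block seeds, and on their matrices, of the right-angled Coxeter group
\[
H=\big\langle h_i,\ i\in I\ \big|\ h_i^2=1,\ h_ih_j=h_jh_i\text{ for }
i\not\sim j\big\rangle.
\]

In a block seed, any integral vector that vanishes on $F$ and takes a constant
value $d_i$ on each $K_i$ defines a grading. We call these \emph{block gradings}.
The notion does not depend on the seed within an $H$-orbit, since $h_i$ changes
only the value $d_i$, by
\begin{equation}\label{eq:reflection}
d_i\longmapsto d_i+\Delta_i(d),\qquad \Delta_i(d)=4M\sum_{j\sim i}d_j-2d_i.
\end{equation}

\begin{lemma}\label{lem:growth}
Let $t$ be a block seed and $d$ a block grading with $\Delta_i(d)>0$ in $t$ for
all $i$. Apply the letters of a reduced word in $H$ successively to $t$. Then
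each step strictly increases the degree on the mutated block.
\end{lemma}

\begin{proof}
Consider the lattice with basis $\alpha_i$, $i\in I$, and the symmetric form with
$(\alpha_i,\alpha_i)=2$, with $(\alpha_i,\alpha_j)=-4M$ for $i\sim j$, and with
all other products zero. Identify $d$ with $\sum d_i\alpha_i$. Then
$\Delta_i(d)=-(\alpha_i,d)$, and \eqref{eq:reflection} is the simple reflection
in $\alpha_i$. The Weyl group of this generalized Cartan matrix is $H$
\cite[Prop.\,3.13]{Kac}. If the letters are $h_{i_1},h_{i_2},\ldots$, then the
increase at step $n$ is $-(\beta,d)$ with
$\beta=h_{i_1}\cdots h_{i_{n-1}}\alpha_{i_n}$. For a reduced word $\beta$ is a
positive root \cite[Lem.\,3.11]{Kac}. Hence $-(\beta,d)>0$.
\end{proof}

\section{Rigidity of block quivers}
Throughout this section $B$ is a block quiver and $s'=((x'_k),B)$ is a seed with
the same matrix as $s$. The mutations leading from $s$ to $s'$ are arbitrary. We
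show that $s'$ lies in the $H$-orbit of $s$ up to relabelling. The first step is
that the variables on the triangles cannot change.

\begin{proposition}\label{prop:triangles}
We have $\{x'_f\,|\,f\in F\}=\{x_f\,|\,f\in F\}$. Moreover, for $h\in H$, no
variable of $s'$ has a pole in $h(s)$ at a vertex of $F$.
\end{proposition}

\begin{proof}
By (R1) the indicator vector of $F$ lies in $\ker B$. Let $d$ be the grading it
defines in the seed $s'$. Every vertex is joined to a vertex of $F$; for vertices
of $K$ this follows from (R2). Hence $\kappa_k\ge M$ for all $k\in\Omega$. By
Lemma~\ref{lem:subset}, $d$ is non-negative, and elements of $\U$ of degree $1$
have no poles in $s'$.

Fix $r\in R$ and put $\ell=d(x_{w_r})$. This is the value of $d$ on the triangle
of $r$ in every seed $h(s)$. Lemma~\ref{lem:congruence} gives
$\ell\equiv\pm1\pmod M$, so $\ell\ge1$. All variables of $s'$ have degree at most
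$1$, which is less than $(M-3)\ell$. By Lemma~\ref{lem:triangle},(1) they have no
pole on this triangle in any $h(s)$. This is the second assertion.

The variables of $s'$ generate the ambient field. So the expansion in $s$ of one
of them depends on $x_{w_r}$, and Lemma~\ref{lem:triangle},(2) yields $\ell=1$.
Thus each $x_f$ with $f\in F$ has degree $1$ and has no poles in $s'$. By
Theorem~\ref{thm:known},(3) it is one of the variables of degree $1$ in $s'$.
These are the $x'_f$ with $f\in F$.
\end{proof}

\begin{proposition}\label{prop:blocks}
There is $h\in H$ such that $s'$ is a relabelling of $h(s)$.
\end{proposition}

\begin{proof}
For a block seed $t$ denote by $\delta_t$ the grading defined in $t$ by the
indicator vector of $K$. For $k\in K$ we have $\kappa_k\ge4M$, so
Lemma~\ref{lem:subset} applies to $\delta_t$. Put $d=\delta_{s'}$.

We first show that $d$ is a block grading in $s$. Write $d=\sum_Jd_J$, where
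$d_J$ is defined in $s'$ by the indicator vector of $K_J$. By
Proposition~\ref{prop:triangles} and Theorem~\ref{thm:known},(5), mutations at
vertices of $K$ take $s$ to a seed $s''$ with the same variables as $s'$. The
grading $d_J$ takes the values $0$ and $1$ on these variables. By
Lemma~\ref{lem:congruence} it is therefore the indicator vector of $K_J$ in $s''$
as well. Mutations at vertices of $K$ never create an arrow between $K_J$ and
$K\setminus K_J$. Hence $d_J$ stays supported on $K_J$ on the way back from $s''$
to $s$. By Lemma~\ref{lem:kernel} it is a block grading in $s$, and so is $d$.

In every seed of the orbit $Hs$, the values $d_i$ are non-negative and congruent
to $\pm1$ modulo $M$. Thus
\begin{equation}\label{eq:positive}
d_i\ge1\quad\text{and}\quad\Delta_i(d)\equiv\pm2\pmod M
\qquad\text{in every seed of }Hs.
\end{equation}
Choose $t_0\in Hs$ minimizing $\sum_id_i$. Then $\Delta_i(d)\ge0$ in $t_0$, and
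the inequality is strict by \eqref{eq:positive}. Lemma~\ref{lem:growth} shows
that a variable which occurs in some seed of $Hs$, but not in $t_0$, has
$d$-degree at least $2$.

Now let $z=x'_k$ with $k\in K$, so that $d(z)=1$. The integers $\delta_t(z)$ for
$t\in Hs$ are non-negative. Choose $t$ for which $\delta_t(z)$ is minimal. Let
$E_i$ be the degree of $z$ for the grading defined in $t$ by the indicator vector
of $K_i$, and let $n_i\ge1$ be the number of neighbors of $i$. By
\eqref{eq:reflection}, the grading $\delta_{h_it}$ takes in $t$ the value
$4Mn_i-1$ on $K_i$ and the value $1$ on the other blocks. Hence
\[
0\le\delta_{h_it}(z)-\delta_t(z)=(4Mn_i-2)E_i,
\]
so all $E_i$ are non-negative. With $d_i$ the values of $d$ in $t$, we obtain
from \eqref{eq:positive}
\[
\delta_t(z)=\sum_iE_i\le\sum_id_iE_i=d(z)=1.
\]
By Lemma~\ref{lem:subset}, $z$ has no pole in $t$ at a vertex of $K$. By
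Proposition~\ref{prop:triangles} it has none at a vertex of $F$. So $z$ belongs
to $t$ by Theorem~\ref{thm:known},(3). Since $d(z)=1$, it belongs to $t_0$.

Together with Proposition~\ref{prop:triangles}, this shows that $s'$ and $t_0$
have the same variables. We conclude by Theorem~\ref{thm:known},(4).
\end{proof}

The two propositions give the description of the modular group.

\begin{theorem}\label{thm:rigidity}
For a block quiver $B$, the stabilizer $H_B=\{h\in H\,|\,h(B)=B\}$ is isomorphic
to a subgroup of finite index of $\Gamma(B)$.
\end{theorem}

\begin{proof}
For $g\in H_B$ let $\gamma_g\in\Gamma^\circ(B)$ be the automorphism with
$\gamma_g(s)=g(s)$. Since automorphisms commute with mutations,
$g\mapsto\gamma_{g^{-1}}$ is a homomorphism. It is injective by
Lemma~\ref{lem:growth}, applied to the block grading with all $d_i=1$ in $s$.

By Proposition~\ref{prop:blocks}, each $\gamma\in\Gamma^\circ(B)$ satisfies
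$\gamma(s)=\pi h(s)$ for some $h\in H$ and some permutation $\pi$. Suppose
$\gamma'(s)=\pi h'(s)$ with the same $\pi$. Then $h(B)=h'(B)$, so
$g=h^{-1}h'$ lies in $H_B$, and
\[
\gamma'(s)=\pi hg(s)=\gamma_g\big(\pi h(s)\big)=\gamma_g\gamma(s).
\]
Hence the image of $H_B$ has index at most $|\Omega|!$ in the subgroup
\eqref{eq:pure}.
\end{proof}

\section{A periodic orbit with drift}
It remains to choose block quivers with interesting stabilizers. For a non-empty
finite simple graph $L$, the right-angled Artin group $A_L$ has a generator $g_e$
for each vertex $e\in L$, and a relation $g_eg_f=g_fg_e$ for each edge. Let
$\psi=(\psi_1,\ldots,\psi_m):A_L\to\ZZ^m$ be a homomorphism. We may discard the
components $\psi_j$ that vanish, and we allow $m=0$.

\begin{construction}\label{con:artin}
Let $\hat L$ be obtained from $L$ by adding a vertex $e^*$ for each $e\in L$,
joined to all other vertices of $\hat L$. Thus $A_{\hat L}=A_L\times\ZZ^{L}$.

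For each vertex $e\in\hat L$ take a pair of blocks $K_{e,1},K_{e,2}$. Identify
each block with the group $\{\pm1\}^3$, and call its three coordinate functions
$\sigma,\sigma',\tau$. Order the vertices of $L$, and define the skew-symmetric
matrix $C$ by
\[
c_{kl}=\begin{cases}
\sigma(k)\sigma(l),&k\in K_{e,1},\ l\in K_{e,2},\ e\in\hat L,\\
\sigma'(k)\sigma'(l),&k\in K_{e,1},\ l\in K_{f,1},\
e<f\text{ non-adjacent in }L,
\end{cases}
\]
with no other pairs of blocks joined. The family $R$ consists of the following
functions and their negatives.
\begin{enumerate}
\item[(a)] For each $e\in L$, each $i\in\{1,2\}$ and each of the seven
non-trivial characters $\chi$ of $\{\pm1\}^3$: the function equal to $\chi$ on
both $K_{e,i}$ and $K_{e^*,i}$, and zero elsewhere.
\item[(b)] For $j=1,\ldots,m$: the function equal to $\psi_j(g_e)\,\tau$ on
$K_{e,1}$ for all $e\in L$, and zero elsewhere.
\item[(c)] The function $\omega$ equal to $\frac12(1+\sigma)\tau$ on every block.
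\end{enumerate}
All these functions are balanced, and (R1) is clear. Each pair of blocks
belonging to some $e^*$ is a component on its own. Hence the functions (a)
already ensure (R2). Denote by $B(L,\psi)$ the resulting block quiver. It is
connected, since the root $u_\omega$ is joined to every block and every root is
joined to some block.
\end{construction}

We write $B=B(L,\psi)$ and first identify the Coxeter group, following \cite{DJ}.

\begin{lemma}\label{lem:DJ}
The elements $g_e=h_{e,2}h_{e,1}$, $e\in\hat L$, generate a subgroup of finite
index in $H$ that is isomorphic to $A_{\hat L}$.
\end{lemma}

\begin{proof}
Rewrite the presentation of $H$ in terms of the $g_e$ and $\rho_e=h_{e,2}$. The
$\rho_e$ are commuting involutions, $\rho_e$ inverts $g_e$ and commutes with
$g_f$ for $f\neq e$, and $g_e$ commutes with $g_f$ if $e,f$ are adjacent in
$\hat L$. Thus $H=A_{\hat L}\rtimes(\ZZ/2)^{\hat L}$.
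\end{proof}

Next we compute the action of $H$ on the rows of the roots. The functions of
types (a) and (b) have constant absolute value on each block. We call them
\emph{flat}. Their rows will change only by signs. The rows of $\pm\omega$
determine a point in a plane for each $e$, and this point moves by piecewise
linear shears.

\begin{lemma}\label{lem:dynamics}
For each matrix $(b_{pq})$ in the orbit $HB$ there are signs $\eps_{e,i}$ and
integers $y_{e,i}$ with the following properties. The submatrix on $K$ is that of
a block seed with these signs, and for $k\in K_{e,i}$,
\begin{align*}
b_{u_rk}&=M\eps_{e,i}\,r(k)&&\text{for flat }r,\\
b_{u_{\pm\omega}k}&=M\eps_{e,i}\big(2My_{e,i}\,\sigma(k)\pm\omega(k)\big).
\end{align*}
The generators $h_{e,1}$ and $h_{e,2}$ change only the state
$(\eps_1,\eps_2;y_1,y_2)=(\eps_{e,1},\eps_{e,2};y_{e,1},y_{e,2})$ of $e$. They
send it to
\begin{equation}\label{eq:state}
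\big(-\eps_1,\eps_2;\,y_1,\,y_2+\eps_1[1-|y_1|]_+\big)
\quad\text{and}\quad
\big(\eps_1,-\eps_2;\,y_1-\eps_2[1-|y_2|]_+,\,y_2\big),
\end{equation}
respectively.
\end{lemma}

\begin{proof}
The matrix $B$ has this form, with all states equal to $(+,+;0,0)$. We argue by
induction using \eqref{eq:blockmutation}. Mutating a block changes the row of a
root $u$ at a vertex $l$ of another block by $\frac12\sum_k|b_{uk}|b_{kl}$. This
vanishes for flat rows. For the rows of $\pm\omega$ we use that, for an integer
$a$,
\begin{equation}\label{eq:absolute}
|a\sigma\pm\omega|=\begin{cases}
\frac12(1+\sigma),&a=0,\\
|a|\pm\sgn(a)\,\omega,&a\neq0.
\end{cases}
\end{equation}
This function is always orthogonal to $\sigma'$. Hence the blocks belonging to
other vertices of $\hat L$ are not affected. Its scalar product with $\sigma$
equals $4$ for $a=0$, and vanishes otherwise. So $h_{e,1}$ adds
$2M^2\eps_1\eps_2\sigma$ to both rows on $K_{e,2}$ if $y_1=0$, and adds nothing
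if $y_1\neq0$. This is the first formula in \eqref{eq:state}. The second follows
in the same way, with the opposite sign because $C$ is skew-symmetric.
\end{proof}

Start from the initial state and apply $h_{e,1}$ and $h_{e,2}$ alternately,
beginning with $h_{e,1}$. By \eqref{eq:state}, the states after $n$ steps are as
follows.
\begin{equation}\label{eq:orbit}
\begin{array}{r|l@{\qquad}r|l@{\qquad}r|l}
n&\text{state}&n&\text{state}&n&\text{state}\\\hline
1&(-,+;0,1)&5&(-,+;1,0)&9&(-,+;0,0)\\
2&(-,-;0,1)&6&(-,-;0,0)&10&(-,-;-1,0)\\
3&(+,-;0,0)&7&(+,-;0,-1)&11&(+,-;-1,0)\\
4&(+,+;1,0)&8&(+,+;0,-1)&12&(+,+;0,0)
\end{array}
\end{equation}
Thus $g_e^6$ restores all entries of $B$, except possibly those between two
roots. These entries do change, and this determines the stabilizer.

\begin{proposition}\label{prop:drift}
Let $g\in A_{\hat L}$ have exponent sum $6k_e$ in the generator $g_e$, with
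$k_e\in\ZZ$ for all $e\in\hat L$. Then $g(B)=B$ if and only if
\[
k_{e^*}=-k_e\ \text{ for all }e\in L
\qquad\text{and}\qquad
\sum_{e\in L}k_e\,\psi(g_e)=0.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:blockmutation} and Lemma~\ref{lem:dynamics}, the change that
$h_{e,i}$ makes to an entry between two roots depends only on the state of $e$.
Hence generators belonging to different vertices of $\hat L$ commute in their
action on the set of matrices $HB$. In view of \eqref{eq:orbit} we obtain
\[
g(B)=B+\sum_{e\in\hat L}k_e\Phi_e,\qquad\text{where }\ \Phi_e=g_e^6(B)-B.
\]
The matrix $\Phi_e$ is supported on pairs of roots, and we compute its entries.

Entries between two flat rows never change, by the observation following
\eqref{eq:blockmutation}. Neither does the entry between $u_\omega$ and
$u_{-\omega}$. Indeed, the involution $\tau\mapsto-\tau$ of a block interchanges
the two rows and so negates the sum in \eqref{eq:blockmutation}.

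For flat $r$, the generator $h_{e,i}$ adds
\begin{equation}\label{eq:increment}
-\tfrac12M^2\eps_{e,i}\sum_{k\in K_{e,i}}
\big|2My_{e,i}\,\sigma(k)\pm\omega(k)\big|\,r(k)
\end{equation}
to the entry $(u_{\pm\omega},u_r)$. Summing over the twelve steps, this entry of
$\Phi_e$ has the form $\lambda_\pm(r|_{K_{e,1}},r|_{K_{e,2}})$, for linear forms
$\lambda_\pm$ that do not depend on $e$. We evaluate them on $(\tau,0)$. Only the
steps $h_{e,1}$ contribute. The scalar product of $\omega$ and $\tau$ on a block
is $4$, so by \eqref{eq:absolute} the increment \eqref{eq:increment} equals
$\mp2M^2\eps_{e,1}\sgn(y_{e,1})$. It is non-zero only in steps $5$ and $11$ of
\eqref{eq:orbit}. These start from the states $(+,+;1,0)$ and $(-,-;-1,0)$, and
therefore
\[
\lambda_\pm(\tau,0)=\mp4M^2\neq0.
\]

Now consider the entries $(u_{\pm\omega},u_r)$ of $\sum k_e\Phi_e$. If $r$ is of
type (a) and belongs to $e$, the entry is a multiple of $k_e+k_{e^*}$. The factor
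is non-zero for $i=1$ and $\chi=\tau$. If $r$ is of type (b), the entry is
$4M^2\sum_{e\in L}k_e\psi_j(g_e)$ up to sign. The assertion follows.
\end{proof}

\section{Modular groups with exotic finiteness properties}
We can now prove the realization theorem and read off the examples.

\begin{theorem}\label{thm:main}
Let $L$ be a non-empty finite simple graph and $\psi:A_L\to\ZZ^m$ a homomorphism.
Then the cluster modular group of the connected quiver $B(L,\psi)$ has a subgroup
of finite index isomorphic to
\[
N=\ker\psi\,\cap\,\ker\big(A_L\to(\ZZ/6)^L\big),
\]
where the second map takes exponent sums modulo $6$. In particular, it is
commensurable with $\ker\psi$.
\end{theorem}

\begin{proof}
Let $G\subseteq A_{\hat L}$ consist of the elements with all exponent sums
divisible by $6$. By Lemma~\ref{lem:DJ} it has finite index in $H$. By
Theorem~\ref{thm:rigidity}, $G\cap H_B$ is thus isomorphic to a subgroup of
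finite index of $\Gamma(B)$. By Proposition~\ref{prop:drift}, the projection
$A_{\hat L}=A_L\times\ZZ^L\to A_L$ maps $G\cap H_B$ isomorphically onto $N$.
\end{proof}

\begin{corollary}\label{cor:notfg}
There is a connected quiver whose cluster modular group contains a free group of
infinite rank as a subgroup of finite index. This modular group is not finitely
generated.
\end{corollary}

\begin{proof}
Let $L$ consist of two vertices and no edge, and let $\psi$ send both generators
to $1\in\ZZ$. Then $N$ is a non-trivial normal subgroup of infinite index in a
free group, so it is free of infinite rank. A subgroup of finite index in a
finitely generated group is finitely generated.
\end{proof}

Recall that a group is of type $\mathrm F_n$ if it has a classifying space with
finite $n$-skeleton. It is of type $\FP_n$ if the trivial module $\ZZ$ has a
projective resolution that is finitely generated in degrees at most $n$. Types
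$\mathrm F_1$ and $\mathrm F_2$ mean finite generation and finite presentability.
For $n\ge2$, type $\mathrm F_n$ is equivalent to $\FP_n$ together with finite
presentability. All these properties are invariant under commensurability
\cite[Ch.\,VIII]{Brown}.

Let $L$ be the one-skeleton of a non-empty finite flag complex $X$, and let
$\psi:A_L\to\ZZ$ send each generator to $1$. By the main theorem of Bestvina and
Brady \cite{BB}, $\ker\psi$ is of type $\FP_n$ if and only if
$\tilde H_i(X,\ZZ)=0$ for all $i<n$. It is finitely presented if and only if $X$
is simply connected.

\begin{corollary}\label{cor:finiteness}
\begin{enumerate}
\item For each $n\ge1$ there is a connected quiver whose cluster modular group is
of type $\mathrm F_{n-1}$ but not of type $\FP_n$. For $n=2$ this group is
finitely generated but not finitely presented.
\item There is a connected quiver whose cluster modular group is of type
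$\FP_\infty$ but is not finitely presented.
\item There is no algorithm that decides for a given quiver whether its cluster
modular group is finitely presented.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the groups just described. For (1) let $X$ be the
join of $n$ two-point sets, which is a sphere of dimension $n-1$. This gives the
groups of Stallings and Bieri \cite{Stallings,Bieri}. For (2) let $X$ be acyclic
but not simply connected, for example a flag triangulation of the Poincar\'e
homology sphere with an open ball removed.

For (3), a finite presentation of a group effectively determines a finite
connected flag complex with this fundamental group, and hence a quiver
$B(L,\psi)$. Its modular group is finitely presented if and only if the presented
group is trivial. This is undecidable by the theorem of Adian and Rabin
\cite{Rabin}.
\end{proof}

\begin{remark}
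For a graph with $n$ vertices, the quiver $B(L,\psi)$ has $116n+6m+6$ vertices.
This gives $244$ vertices in Corollary~\ref{cor:notfg}. We have not tried to
minimize this number.
\end{remark}

\section*{Concluding remarks}
Theorem~\ref{thm:main} realizes groups only up to commensurability. It would be
interesting to know which groups occur exactly, and how many vertices are needed
for finite generation to fail. The proof of rigidity also depends on oriented
triangles of large weight. By \cite{Muller}, a quiver containing such a triangle
has no reddening sequence. We do not know whether the modular group of a quiver
with a reddening sequence is always finitely generated.

\end{document}
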